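# A linear degree bound for the quantum chromatic number of quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brannan, Ganesan and Harris proved that every quantum graph with vertex algebra $\mathcal M$ has a quantum colouring with $\dim\mathcal M$ colours. We prove that $O(\Delta)$ colours suffice, where $\Delta$ is the maximum degree. The bound does not depend on $\mathcal M$ and is optimal up to an absolute constant. The colourings are exact and use a finite-dimensional ancilla. We also show that the classical bound $\Delta+1$ is false for quantum graphs.

## 1. Introduction

A *quantum graph* $G=(\mathcal S,\mathcal M,M_n)$ consists of a unital $*$-subalgebra $\mathcal M\subseteq M_n$ and an operator system $\mathcal S\subseteq M_n$ that is an $\mathcal M'$-bimodule. Brannan, Ganesan and Harris [BGH] introduced a colouring game for $G$. By [BGH, Theorems 4.7 and 4.8], it has a perfect finite-dimensional strategy with $c$ colours exactly when, for some $d$, there are projections $P_1,\dots,P_c\in\mathcal M\otimes M_d$ with

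$$\sum_aP_a=1,\qquad P_a(X\otimes1)P_a=0\quad\text{for all }a\text{ and all }X\in\mathcal S\cap(\mathcal M')^\perp. \tag{1}$$

The least such $c$ is $\chi_q(G)$. Requiring $d=1$ gives $\chi_{loc}(G)$.

### Previous results

The general colouring theorem of [BGH] (Proposition 5.4 and Theorem 5.6) is

$$\chi_q(G)\le\dim\mathcal M. \tag{2}$$

They show that equality holds for complete quantum graphs, and they deduce their algebraic four-colouring theorem from (2).

Later work gave spectral lower bounds [Ga], a characterisation of two-colourability for connected regular quantum graphs [Ma], and results for particular constructions and families [BK, SN]. To my knowledge, (2) has remained the best general upper bound.

Inequality (2) is the analogue of $\chi\le|V|$. The basic classical improvement is the greedy bound $\chi\le\Delta+1$, and the known results in this direction are negative. Lu [Lu] showed that, without entanglement, the chromatic number is not bounded by any function of his notion of valence. The complete quantum graph on $M_2$ even has $\chi_{loc}=\infty$ [BGH, Theorem 5.11].

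In a related setting, Wen, Fang and Yao [WFY] proved that finitely many trace-zero elements of a $\mathrm{II}_1$ factor have zero diagonal for some finite partition of unity. Their theorem does not bound the number of parts.

### The degree

Write $\mathbb C^n=\bigoplus_x\mathbb C^{n_x}\otimes H_x$ and $\mathcal M=\bigoplus_x1\otimes B(H_x)$, where $H_x=\mathbb C^{k_x}$. The bimodule property gives

$$\mathcal S\cap(\mathcal M')^\perp=\bigoplus_{x,y}M_{n_x\times n_y}\otimes S_{xy},\qquad S_{xy}\subseteq B(H_y,H_x).$$

Here $S_{xy}^*=S_{yx}$, and $S_{xx}$ consists of traceless matrices. Condition (1) depends only on the spaces $S_{xy}$. We therefore take all $n_x=1$ and put $H=\bigoplus H_x$ and $S=\bigoplus S_{xy}\subseteq B(H)$.

Throughout, $\operatorname{Tr}$ is the usual trace and $\operatorname{tr}$ the normalised trace. Choose a $\operatorname{Tr}$-orthonormal basis of each $S_{xy}$. The symbol $\sum_X$ denotes summation over the union of these bases. Inside such a sum, $x,y$ are the indices with $X\in S_{xy}$. Define

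$$D=\sum_Xk_y\,XX^*=\sum_Xk_x\,X^*X,\qquad \Delta(G)=\|D\|.$$

These sums do not depend on the bases, and they agree because $S$ is self-adjoint.

This is the usual degree: $D=A(1)$, where $A(a)=\sum_Xk_yXaX^*$ is the quantum adjacency matrix of [MRV]. For a classical graph, $\Delta$ is the maximum degree. For a regular quantum graph it is the degree. For a complete quantum graph it is $\dim\mathcal M-1$. If $S\ne0$ then $\Delta\ge1$, as one sees from a term with $k_y\ge k_x$.

### New results

**Theorem A.** *Every quantum graph with $S\neq0$ satisfies*
$$\chi_q(G)\le C_0\,\Delta(G),$$
*where $C_0$ is an absolute constant. One may take $C_0=5\cdot10^9$.*

The same bound follows in the models $qa$, $qc$, $C^*$ and $hered$ of [BGH]. Complete quantum graphs have $\chi_q=\Delta+1$, so the linear order is optimal. For $\mathcal M=M_n$ the theorem reads as follows.

**Corollary B.** *Let $X_1,\dots,X_s\in M_n$ be traceless and Hermitian, with $\operatorname{tr}(X_iX_j)=\delta_{ij}$. For some $d$, the identity of $M_n\otimes M_d$ is a sum of at most $C_0\|\sum_iX_i^2\|$ projections $P_a$ such that $P_a(X_i\otimes1)P_a=0$ for all $a,i$.*

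For example, if the $X_i$ have bounded operator norm, then $O(s)$ colours suffice for every $n$, whereas (2) gives $n^2$.

**Proposition C.** *For every non-integer rational $\delta>1$ there is a quantum graph with $\Delta=\delta$ and $\chi_q\ge\lceil\delta\rceil+2$. For every $n\geq 2$ there is a quantum graph on $M_n$ with $\dim S=1$ and $\chi_q\ge n$.*

Thus even the rounded greedy bound $\lceil\Delta\rceil+1$ fails, and $\Delta$ cannot be replaced by $\dim S$. Entanglement is also necessary, since the complete graph on $M_2$ has $\Delta=3$ and $\chi_{loc}=\infty$.

I have not optimised $C_0$, and (2) remains better when $\Delta$ is comparable to $\dim\mathcal M$. No bound on the ancilla dimension is claimed.

### Method

We look for $O(\Delta)$ unitaries whose conjugations sum to zero on $S$. Random unitaries achieve this only approximately. An iteration in the spirit of Nash [Na] lets us prescribe a corner of the sum exactly, leaving an error elsewhere. We cancel that error with the prescribed corner of a new copy, and repeat. By compactness this chain almost closes up, and an openness argument closes it exactly.

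## 2. Forms

An *edge space* on $H=\bigoplus H_x$ is a self-adjoint subspace $\mathcal E=\bigoplus\mathcal E_{xy}$ with $\mathcal E_{xy}\subseteq B(H_y,H_x)$. Its elements need not be traceless. Define $\sum_X$, $D(\mathcal E)$ and $\Delta(\mathcal E)$ as above.

Put $H^r=H\otimes\mathbb C^r$ and $H_x^r=H_x\otimes\mathbb C^r$. We write $1_x$ for the projection onto $H_x$, and usually write $X$ for $X\otimes1$. A *block map* $V:H^r\to H^d$ is a direct sum of linear maps $V_x:H_x^r\to H_x^d$. Block unitaries on $H^d$ are exactly the unitaries of $\mathcal M\otimes M_d$.

A *form of size $r$* on $\mathcal E$ is a $*$-preserving linear map $T:\mathcal E\to B(H^r)$ with $T(\mathcal E_{xy})\subseteq B(H_y^r,H_x^r)$. It is *traceless* if $\operatorname{Tr}T(X)=0$ for all $X$. Each block map $V$ gives a form
$$\pi_V(X)=V^*XV.$$

We norm the real vector space of forms by $\|T\|=\|\widehat T\|$, where

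$$\widehat T=\sum_X\sqrt{k_xk_y}\;X\otimes\overline{T(X)}\quad\text{acts on}\quad\mathcal K=\bigoplus_xH_x\otimes H_x^r.$$

The bar denotes entrywise conjugation. The operator $\widehat T$ is Hermitian and independent of the bases.

For $Y\in B(H)$ let $\varepsilon(Y)=\sum_x\operatorname{tr}(Y_{xx})1_x$. If $\mathcal E$ contains every $1_x$, let $\mathbf 1$ be the form $X\mapsto\varepsilon(X)\otimes1_r$. Then $\widehat{\mathbf 1}=1_{\mathcal K}$.

For $\mathcal E=S$, let $\mathcal O_c$ be the set of forms $\pi_{U_1}+\dots+\pi_{U_c}$, where the $U_j$ are block unitaries of any common size. These forms are traceless. The set $\mathcal O_c$ is closed under direct sums and under conjugation by block unitaries. For forms of equal size, $\mathcal O_c+\mathcal O_{c'}\subseteq\mathcal O_{c+c'}$.

The next lemma is the Fourier construction of [CMNSW].

**Lemma 1.** *If $\mathcal O_c$ contains a zero form, then $\chi_q(G)\le c$.*

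*Proof.* Suppose $\sum_j\pi_{U_j}=0$ in size $d$, and let $\omega=e^{2\pi i/c}$. The block isometries
$$V_a=c^{-1/2}\sum_j\omega^{aj}U_j\otimes e_j:H^d\to H^{dc}\qquad(1\le a\le c)$$
have orthogonal ranges spanning $H^{dc}$. Also $V_a^*XV_a=c^{-1}\sum_jU_j^*XU_j=0$ for $X\in S$. Take $P_a=V_aV_a^*$. ∎

## 3. Random matrix estimates

We use two standard facts. Let $g_\nu$ be finitely many independent $r\times r$ matrices with independent centred complex Gaussian entries of variance $1/r$, and let $r\to\infty$.

* **Strong convergence** [HT]. For every $*$-polynomial $p$ with fixed matrix coefficients, $\|p(g_\nu)\|\to\|p(v_\nu+w_\nu^*)\|$ almost surely. Here the $v_\nu,w_\nu$ are the creation operators of an orthonormal family on full Fock space, so they are isometries with mutually orthogonal ranges. This is the main theorem of [HT] applied to real and imaginary parts. Matrix coefficients are allowed because injective $*$-homomorphisms are completely isometric.
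* We have $\sup_r\mathbb E\|g_\nu\|^4<\infty$. By the quarter-circle law, $\operatorname{tr}|g_\nu|\to8/(3\pi)$ in $L^2$.

Fix an edge space $\mathcal E$ and a positive integer $m$, and put $d=mr$. Identify a block map $V:H^r\to H^d$ with the vector in $\mathcal K\otimes\mathbb C^d$ whose coordinates are
$$\sqrt{k_xd}\,(V_x)_{(i,\alpha),u}\qquad(i\le k_x,\ \alpha\le d,\ u\le k_xr).$$
A *Gaussian block map* is a centred, circularly symmetric Gaussian vector in this space. It is *standard* if its covariance is $1$.

Let $\operatorname{tr}_d$ be the normalised partial trace over $\mathbb C^d$. If $W$ has covariance $\Sigma$ and $X\in\mathcal E_{xy}$, then
$$\overline{\mathbb E\,\pi_W(X)_{uv}}=(k_xk_y)^{-1/2}\sum_{i,j}\overline{X_{ij}}\,(\operatorname{tr}_d\Sigma)_{(x,i,u),(y,j,v)}.$$
By orthonormality of the bases,

$$\operatorname{tr}_d\Sigma=\widehat T\quad\Longrightarrow\quad\mathbb E\,\pi_W=T. \tag{3}$$

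Define the *neighbourhood operator*
$$N(V):\bigoplus_XH_y^r\to H^d,\qquad(\xi_X)\mapsto\sum_X\sqrt{k_y}\,XV\xi_X,$$
and three quadratic maps
$$Q_1(V)=\widehat{\pi_V},\qquad Q_2(V)=N(V)^*N(V),\qquad Q_3(V)=m\operatorname{tr}_d(VV^*).$$

The quantity $\|V\|_\circ=\|Q_3(V)\|^{1/2}$ is a norm, being a multiple of the operator norm of a rearrangement of $V$. Moreover,

$$\operatorname{tr}_d\big(N(V)N(V)^*\big)=\sum_Xk_yX\operatorname{tr}_d(VV^*)X^*\le\frac{\Delta(\mathcal E)}m\|V\|_\circ^2. \tag{4}$$

For $i=2,3$, the mean $\mathbb EQ_i(W)$ is a positive linear function of $\Sigma$, and it equals $1$ when $\Sigma=1$. Hence, for scalars $a,b$,

$$a\le\Sigma\le b\quad\Longrightarrow\quad a\le\mathbb EQ_i(W)\le b\qquad(i=2,3). \tag{5}$$

**Lemma 2.** *Put $\delta=\Delta(\mathcal E)$ and let $\eta>2\sqrt{\delta/m}+\delta/m$. There is $r_0=r_0(\mathcal E,m,\eta)$ such that, for $r\ge r_0$, every Gaussian block map $W:H^r\to H^{mr}$ with covariance at most $\kappa$ satisfies*
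$$\mathbb E\max_{i=1,2,3}\|Q_i(W)-\mathbb EQ_i(W)\|\le\kappa\eta.$$

*Proof.* Let $W'$ be an independent Gaussian block map with covariance $\kappa-\Sigma$. The conditional expectation of $Q_i(W+W')-\mathbb EQ_i(W+W')$ given $W$ is $Q_i(W)-\mathbb EQ_i(W)$. By Jensen's inequality and scaling, we may therefore assume that $W$ is standard and $\kappa=1$.

The matrix $Q_3(W)$ has fixed size and tends to $1$ in $L^2$ by the law of large numbers.

For the other two maps, write $W=\sum_\nu a_\nu\otimes g_\nu$, where $\nu=(x,i,j,\beta)$ and
$$a_\nu=(k_xm)^{-1/2}(e_i\otimes e_\beta)e_j^*:H_x\to H_x\otimes\mathbb C^m.$$
Put $\Lambda=\sum a_\nu\otimes v_\nu$ and $\Xi=\sum a_\nu^*\otimes w_\nu$, so that the strong limit of $W$ is $\Lambda+\Xi^*$. Suppressing identity tensor factors, we have
$$\Lambda^*Y\Lambda=\varepsilon(Y),\qquad \mathbb E\,W^*YW=\varepsilon(Y),\qquad\Xi^*\Xi=1/m\qquad(Y\in B(H)).$$
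Let $\mathcal A$ be a fixed Hermitian matrix over $B(H)$, and apply $\varepsilon$ entrywise. Expanding $(\Lambda^*+\Xi)\mathcal A(\Lambda+\Xi^*)$ gives, almost surely,

$$\limsup_{r}\|W^*\mathcal AW-\mathbb E\,W^*\mathcal AW\|\le2\sqrt{\|\varepsilon(\mathcal A^2)\|/m}+\|\mathcal A\|/m. \tag{6}$$

Up to zero direct summands, $\overline{Q_1(W)}$ and $Q_2(W)$ have the form $W^*\mathcal AW$. In both cases $\|\mathcal A\|\le\delta$ and $\|\varepsilon(\mathcal A^2)\|\le\delta$:

* For $Q_1$, take $\mathcal A=\sum_X\sqrt{k_xk_y}\,\bar X\otimes X$. Cauchy–Schwarz gives $\|\mathcal A\|^2\le\|\sum k_yXX^*\|\,\|\sum k_xX^*X\|=\delta^2$. Orthonormality gives $\varepsilon(\mathcal A\mathcal A^*)=\sum_Xk_y\overline{XX^*}\otimes1_x$, which has norm $\delta$.
* For $Q_2$, take $\mathcal A=\mathcal R^*\mathcal R$, where $\mathcal R$ is the row $(\sqrt{k_y}X)_X$. Since $\mathcal R\mathcal R^*=D(\mathcal E)$, we have $\|\mathcal A\|=\delta$ and $\mathcal A^2\le\delta\mathcal A$. Also $\varepsilon(\mathcal A)=\operatorname{diag}(1_y)_X$ is a projection.

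The fourth-moment bound gives uniform integrability, so (6) yields the claimed bound in expectation. ∎

From now on $\Delta=\Delta(G)\ge 1$. We transfer the estimate to Haar unitaries by the usual polar decomposition comparison (see [Pi]).

**Lemma 3.** *Fix positive integers $b$ and $\ell\le\ell'$. For all sufficiently large $r$ the following holds. Let $Z_1,\dots,Z_b:H^{\ell r}\to H^{\ell'r}$ be any block isometries such that the form $\sum_j\pi_{Z_j}$ on $S$ is traceless. Let $\Omega_j$ be independent Haar block unitaries on $H^{\ell r}$. Let $F$ be the sum of the $\ell$ diagonal corners, each of size $r$, of $\sum_j\pi_{Z_j\Omega_j}$. Then $F$ is traceless and*
$$\mathbb E\|F\|\le\tfrac75\Big(2\sqrt{b\Delta\ell'/\ell}+\Delta/\ell\Big).$$

*Proof.* Tracelessness is immediate. Let $\Gamma_j:H^{\ell r}\to H^{\ell r}$ be independent standard Gaussian block maps. We may assume $\Gamma_j=\Omega_j|\Gamma_j|$, with $\Omega_j$ independent of $|\Gamma_j|$. Define $F'$ like $F$, with $\Gamma_j$ in place of $\Omega_j$.

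Let $\iota_l:H^r\to H^{\ell r}$ be the coordinate inclusions. Then $F'=\pi_W$, where $W$ is the column of the $b\ell$ independent maps $Z_j\Gamma_j\iota_l$. This is a Gaussian block map with $m=b\ell\ell'$, and its covariance is $b\ell'$ times a projection. The trace hypothesis gives $\mathbb EF'=0$. By Lemma 2, uniformly in the $Z_j$,
$$\mathbb E\|F'\|\le2\sqrt{b\Delta\ell'/\ell}+\Delta/\ell+o(1).$$

For $X\in S_{xy}$ we have $\pi_{Z_j\Gamma_j}(X)=|\Gamma_{j,x}|\,\pi_{Z_j\Omega_j}(X)\,|\Gamma_{j,y}|$. Consider the linear map $Y\mapsto\mathbb E\,|\Gamma_{j,x}|Y|\Gamma_{j,y}|$, which does not depend on $j$.

* If $x\ne y$, it is multiplication by $\alpha_{xy}=\mathbb E\operatorname{tr}|\Gamma_{j,x}|\cdot\mathbb E\operatorname{tr}|\Gamma_{j,y}|$.
* If $x=y$, it fixes $1$ and commutes with unitary conjugations. So it is $Y\mapsto\alpha_{xx}Y+(1-\alpha_{xx})\operatorname{tr}(Y)1$. Its trace as a linear map is $1+((k_x\ell r)^2-1)\alpha_{xx}=\mathbb E(\operatorname{Tr}|\Gamma_{j,x}|)^2$.

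In both cases $\alpha_{xy}\to\alpha:=64/(9\pi^2)>5/7$. The trace terms cancel on summing over $j$, so $\mathbb E(F'(X)\mid\Omega)=\alpha_{xy}F(X)$.

There are finitely many basis elements $X$, and $\|F(X)\|\le b\ell$ for each. Hence $\|\mathbb E(F'\mid\Omega)-\alpha F\|=o(1)$ uniformly. Jensen's inequality gives $\alpha\,\mathbb E\|F\|\le\mathbb E\|F'\|+o(1)$, and the lemma follows. ∎

## 4. Exact realisation of small forms

**Proposition 4.** *Suppose that $\mathcal E$ contains every $1_x$ and that $m\ge10^4\Delta(\mathcal E)$. For all sufficiently large $r$, every form $T$ of size $r$ with $\|T\|\le\frac12$ satisfies*
$$\mathbf 1+T=\pi_V$$
*for some block map $V:H^r\to H^{mr}$.*

*Proof.* Take $r$ large enough for Lemma 2 with $\eta=1/48>0.0201$. This $r$ stays fixed throughout. Put $d=mr$ and $\lambda_j=16^{-j}$.

We construct block maps $W_0,W_1,\dots$. With $V_j=\sum_{i<j}W_i$ and $R_j=\mathbf 1+T-\pi_{V_j}$, they will satisfy:

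* (a) $\|R_j-\lambda_j\mathbf 1\|\le\lambda_j/2$;
* (b) $\|N(W_j)\|\le\frac54\,4^{-j}$ and $\|W_j\|_\circ\le\frac54\,4^{-j}$;
* (c) $\|N(W_0)\xi\|\ge\frac58\|\xi\|$ for all $\xi$.

Condition (a) holds for $j=0$. Suppose that $W_0,\dots,W_{j-1}$ have been chosen and that (a) holds for $j$.

*Step 1: the neighbourhood of $V_j$ is small.* Let $\Pi$ be the projection onto the range of $N(V_j)$. It is a block map, and it is zero if $j=0$. For $j\ge1$, conditions (b) and (c) show that $N(V_j)$ is bounded below by $\frac58-\frac5{12}=\frac5{24}$ and that $\|V_j\|_\circ\le\frac53$. Thus $\Pi\le(24/5)^2N(V_j)N(V_j)^*$, and (4) gives
$$\operatorname{tr}_d\Pi\le64\,\Delta(\mathcal E)/m<1/100.$$

*Step 2: a covariance that avoids this neighbourhood.* Left multiplication by $\Pi$ is an orthogonal projection $\widetilde\Pi$ on the space $\mathcal K\otimes\mathbb C^d$ of block maps. The operator $p=\operatorname{tr}_d\widetilde\Pi$ has norm at most $1/100$. For Hermitian $C\in B(\mathcal K)$ put
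$$\Psi(C)=\operatorname{tr}_d\big((1-\widetilde\Pi)C(1-\widetilde\Pi)\big)=C-pC-Cp+\operatorname{tr}_d(\widetilde\Pi C\widetilde\Pi).$$
Then $\|\Psi(C)-C\|\le\frac3{100}\|C\|$, so $\Psi$ is invertible on Hermitian operators.

Let $J=R_j-\lambda_{j+1}\mathbf 1$. By (a), $\frac7{16}\lambda_j\le\widehat J\le\frac{23}{16}\lambda_j$. The operator $C=\Psi^{-1}(\widehat J)$ satisfies
$$\|C-\widehat J\|\le\tfrac3{97}\cdot\tfrac{23}{16}\lambda_j<\tfrac1{16}\lambda_j.$$
Therefore $\Sigma=(1-\widetilde\Pi)C(1-\widetilde\Pi)$ satisfies $0\le\Sigma\le\frac32\lambda_j$ and $\operatorname{tr}_d\Sigma=\widehat J$.

*Step 3: the correction.* Let $W$ be Gaussian with covariance $\Sigma$. Then $\Pi W=0$ almost surely, and $\mathbb E\pi_W=J$ by (3). By Lemma 2 there is a realisation $W_j$ with $\Pi W_j=0$ and
$$\|Q_i(W_j)-\mathbb EQ_i(W)\|\le\lambda_j/32\qquad(i=1,2,3).$$

By (5), $Q_2(W_j)$ and $Q_3(W_j)$ are at most $\frac{49}{32}\lambda_j<(\frac54)^2\lambda_j$. This proves (b). If $j=0$, then $\Sigma=\widehat J\otimes1\ge\frac7{16}$, so $Q_2(W_0)\ge\frac{13}{32}>(\frac58)^2$. This proves (c).

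Since $\Pi W_j=0$, we have $W_j^*XV_j=0$ for all $X\in\mathcal E$. Taking adjoints gives $V_j^*XW_j=0$ as well. Hence $\pi_{V_{j+1}}=\pi_{V_j}+\pi_{W_j}$, and
$$\|R_{j+1}-\lambda_{j+1}\mathbf 1\|=\|J-\pi_{W_j}\|\le\lambda_j/32=\lambda_{j+1}/2.$$
This is (a) for $j+1$.

By (b), the sequence $V_j$ converges to some $V$. By (a), $\pi_V=\mathbf 1+T$. ∎

## 5. Sums of unitary conjugates

Fix
$$q=\lceil36\Delta\rceil,\qquad L=11000,$$
and let $\rho$ be a sufficiently large multiple of $2q$. Let $\mathcal T$ be the finite-dimensional real space of traceless forms of size $\rho$ on $S$. Put
$$\mathcal B=\{T\in\mathcal T:\|T\|\le\tfrac12\}.$$

The first lemma prescribes one corner of a sum of conjugates and controls the rest.

**Lemma 5.** *For every $T\in\mathcal B$ there are forms $F_2(T),\dots,F_L(T)$ of size $\rho$ such that*
$$L\,\big(qT\oplus F_2(T)\oplus\dots\oplus F_L(T)\big)\in\mathcal O_{Lq},$$
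*and such that $F(T):=\sum_{l=2}^LF_l(T)$ is traceless with $\|F(T)\|\le0.47q$.*

*Proof.* On $H'=\bigoplus_x(H_x\otimes\mathbb C^q)$ consider the edge space
$$\mathcal E=S\otimes1_q+\operatorname{span}\{1_x\otimes e_{jj}\}_{x,j}.$$
It has the orthonormal basis consisting of the $q^{-1/2}X\otimes1_q$ and the $k_x^{-1/2}1_x\otimes e_{jj}$. Hence $D(\mathcal E)=D\otimes1_q+q$, and
$$m:=Lq\ge10^4(\Delta+q)=10^4\Delta(\mathcal E).$$

Put $r=\rho/q$, so that $(H')^r=H^\rho$. Define a form $T'$ on $\mathcal E$ by $T'(X\otimes1_q)=T(X)$ and $T'(1_x\otimes e_{jj})=0$. Up to the order of tensor factors, $\widehat{T'}=\widehat T\otimes1_q$, so $\|T'\|\le\frac12$.

Proposition 4 gives a block map $V$ with $\pi_V=\mathbf 1+T'$. Its target $(H')^{mr}$ is a sum of $q$ copies of $H^{L\rho}$. Write $V$ as the column $q^{-1/2}(V_j)_{j\le q}$, with block maps $V_j:H^\rho\to H^{L\rho}$. Evaluating at $1_x\otimes e_{jj}$ shows that each $V_j$ is an isometry. Evaluating at $X\otimes1_q$ shows that $\sum_j\pi_{V_j}=qT$.

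Let $Z_j:H^{(L-1)\rho}\to H^{L\rho}$ be a block isometry onto the orthogonal complement of the range of $V_j$. Since $S$ and $T$ are traceless, so is $\sum_j\pi_{Z_j}$. For block unitaries $\Omega_j$, the row $U_j=(V_j\ \ Z_j\Omega_j)$ is a block unitary.

View $\sum_j\pi_{U_j}\in\mathcal O_q$ as an $L\times L$ matrix. Its first diagonal corner is $qT$. Call the others $F_2(T),\dots,F_L(T)$. Their sum is traceless, and by Lemma 3 we can choose the $\Omega_j$ so that
$$\|F(T)\|\le\frac75\left(2\sqrt{\frac{q\Delta L}{L-1}}+\frac\Delta{L-1}\right)\le0.47q.$$

Finally, add the conjugates of $\sum_j\pi_{U_j}$ by the $L$ powers of $\operatorname{diag}(e^{2\pi il/L})_{l\le L}$. This removes the off-diagonal corners and multiplies the diagonal ones by $L$. ∎

The second lemma will absorb an arbitrarily small error.

**Lemma 6.** *The set $\mathcal O_{4q}\cap\mathcal T$ has an interior point $B$, relative to $\mathcal T$, with $\|B\|<q$.*

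*Proof.* Consider the map $\Phi(U_1,\dots,U_{4q})=\sum_j\pi_{U_j}$ from tuples of block unitaries on $H^\rho$ to $\mathcal T$. We first find one point where its differential is surjective. Put $h=\rho/2$.

*Step 1.* There are block unitaries $u_1,\dots,u_q$ on $H^h$ with the following property:

$$\text{if }\xi_X\in H_y^h\text{ and }\sum_X\pi_{u_j}(X)\xi_X\text{ does not depend on }j,\text{ then all }\xi_X=0. \tag{7}$$

To see this, apply Lemma 2 to $\mathcal E=S+\operatorname{span}\{1_x\}$ with $m=q$ and $r=h$. Here $\Delta(\mathcal E)/m=(\Delta+1)/q\le1/18$, so we may take $\eta<1$. Thus some block map $V:H^h\to H^{qh}$ has $\|Q_2(V)-1\|<1$, and $N(V)$ is injective.

Write $V$ as a column $(u_j)_{j\le q}$. Injectivity means that some maximal minor of $N(V)$ is nonzero. This minor is a polynomial in the entries of the $u_j$, without conjugates. Unitary groups are Zariski dense in the complex matrix algebras, so we may take all $u_j$ unitary. Injectivity now says that the equations $u_j\xi_0+\sum_XXu_j\xi_X=0$ $(j\le q)$ have only the zero solution. Multiplying by $u_j^*$ gives (7).

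*Step 2.* Give $\mathcal T$ the real inner product $\langle T,Y\rangle=\sum_X\operatorname{Tr}T(X)Y(X)^*$. The differential of $U\mapsto\pi_U$ has as its range the forms $K\pi_U-\pi_UK$, with $K\in\mathcal M\otimes M_\rho$ skew-adjoint. Replacing $X$ by $X^*$ in the second term gives
$$\langle K\pi_U-\pi_UK,\,Y\rangle=\operatorname{Tr}\Big(K\sum_X\big(\pi_U(X)Y(X)^*-Y(X)\pi_U(X)^*\big)\Big).$$
The inner sum is a skew-adjoint element of $\mathcal M\otimes M_\rho$. So $Y$ is orthogonal to the range exactly when

$$\sum_X\pi_U(X)Y(X)^*=\sum_XY(X)\pi_U(X)^*. \tag{8}$$

Suppose (8) holds for the $q$ unitaries $U=u_j\oplus1$ on $H^h\oplus H^h$. Its $(1,2)$ corner reads
$$\sum_X\pi_{u_j}(X)\,(Y(X)_{21})^*=\sum_XY(X)_{12}\,X^*.$$
The right side does not depend on $j$, so (7) gives $Y(X)_{21}=0$ for all $X\in S$. Since $Y$ is $*$-preserving, the subspace $H^h\oplus0$ reduces every $Y(X)$.

*Step 3.* Let $a\in\mathcal M\otimes M_h$ be diagonal with pairwise distinct entries. Let $b\in\mathcal M\otimes M_h$ be the all-ones matrix on each $H_x^h$. Their joint commutant in $B(H^h)$ is $\operatorname{span}\{1_x\}$.

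For $z\in\{0,1,a,b\}$, choose a block unitary $t_z$ mapping $H^h\oplus0$ onto the graph $\{(\xi,z\xi)\}$. Consider the $4q$ unitaries $(u_j\oplus1)t_z^*$, and let $Y\in\mathcal T$ be orthogonal to the range of $d\Phi$ at this point.

By Step 2 applied to $t_z^*Yt_z$, all four graphs reduce each $Y(X)$. The cases $z=0,1$ give $Y(X)=Y_0\oplus Y_0$. The cases $z=a,b$ then give $Y_0\in\operatorname{span}\{1_x\}$. For $X\in S_{xy}$ with $x\ne y$, this forces $Y(X)=0$. For $x=y$, it makes $Y(X)$ a multiple of $1_x$, which vanishes because $Y$ is traceless. So $d\Phi$ is surjective at this point.

*Step 4.* The map $\Phi$ is real analytic on a connected manifold, so its differential is surjective Haar-almost everywhere. Lemma 3 with $\ell=\ell'=1$ gives
$$\mathbb E\|\Phi\|\le\tfrac75\big(4\sqrt{q\Delta}+\Delta\big)\le\tfrac{35}{36}q.$$
Hence $\Phi$ is a submersion at some point where $\|\Phi\|<q$. Its value $B$ there is an interior point of its image. ∎

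## 6. Proof of Theorem A

Fix $\rho$ for which Lemmas 5 and 6 hold. Fix $B$, and fix a choice of the forms $F_l(T)$ for each $T\in\mathcal B$. No continuity of this choice is needed. Define
$$f(T)=-\frac{F(T)}q-\frac B{Lq}.$$
This form is traceless and has norm at most $0.47+1/L<\frac12$. So $f$ maps the compact set $\mathcal B$ into itself.

An orbit of $f$ contains pairs of terms that are arbitrarily close. We can therefore find $T_1,\dots,T_p\in\mathcal B$ with $T_{i+1}=f(T_i)$ for $i<p$, and with $f(T_p)$ as close to $T_1$ as we wish. Read indices modulo $p$ and put
$$B_i=-L\big(qT_{i+1}+F(T_i)\big).$$
Then $B_i=B$ for $i<p$, and $B_p=B+Lq\,(f(T_p)-T_1)$. By Lemma 6 we may arrange that every $B_i$ lies in $\mathcal O_{4q}$.

Take the direct sum over $i$ of the forms in Lemma 5. Conjugate it by the permutation that shifts their first corners cyclically. This gives
$$\bigoplus_{i=1}^pL\big(qT_{i+1}\oplus F_2(T_i)\oplus\dots\oplus F_L(T_i)\big)\in\mathcal O_{Lq}.$$

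The $L$ corners in the $i$-th group sum to $-B_i$. Shift the corners cyclically within all groups at once, and add the $L$ resulting conjugates. We obtain
$$\bigoplus_{i=1}^p(-B_i)^{\oplus L}\in\mathcal O_{L^2q}.$$

On the other hand, $\bigoplus_iB_i^{\oplus L}\in\mathcal O_{4q}$. Adding the two shows that $\mathcal O_{(L^2+4)q}$ contains a zero form. Since $q\le37\Delta$, Lemma 1 gives
$$\chi_q(G)\le37(L^2+4)\Delta<5\cdot10^9\,\Delta.\qquad∎$$

Corollary B is the case $\mathcal M=M_n$ and $S=\operatorname{span}\{X_i\}$, for which $D=\sum_iX_i^2$.

## 7. Proof of Proposition C

We adapt the sum-of-projections argument of [BGH, Theorem 5.9]. Let $\alpha\ge2$ be rational, and let $e\in M_n$ be a projection with $\operatorname{tr}e=1/\alpha$. Take $\mathcal M=M_n$ and $S=\mathbb C(\alpha e-1)$. Then
$$D=\frac{(\alpha e-1)^2}{\alpha-1},\qquad\Delta=\alpha-1.$$

A $c$-colouring satisfies $P_aeP_a=P_a/\alpha$. Hence the operators $R_a=\alpha\,eP_ae$ are projections below $e$, and
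$$\sum_{a=1}^c(e-R_a)=(c-\alpha)e.$$
A sum of projections is positive, and is either zero or of norm at least $1$. So $c=\alpha$ or $c\ge\alpha+1$.

Taking $\alpha=\delta+1$ with $\delta$ not an integer gives $c\ge\lceil\delta\rceil+2$. Taking $e$ of rank one gives $c\ge n$. ∎
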